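# Bayesian phase estimation with provably accurate grid refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an adaptive grid filter for Bayesian phase estimation whose accuracy and cost are proved for every prior of bounded support, including multimodal priors. To reach precision $\delta$ it stores $O(\log(1/\delta))$ cells, or $O(\log^2(1/\delta))$ cells if the dephasing rate $\Gamma=1/T_2$ is learned as well. Its output lies within any prescribed constant expected total variation distance of the exact posterior. The earlier analysis of adaptive grids gave $O(1/\delta^4)$ likelihood evaluations per update. With any prescribed probability below one, the filter uses $O(\log(1/\delta)+\Gamma^2/\delta^2)$ experiments and total evolution time $O(1/\delta+\Gamma/\delta^2)$, without being told $\Gamma$. Both scalings are optimal. The main ingredient is a convergence proof for the particle guess heuristic with exponentially distributed evolution times. In the absence of dephasing, each experiment reduces the expected posterior standard deviation by a factor that does not depend on the prior. No Gaussian approximation is used.

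## I. Introduction

Phase estimation supplies the eigenvalues on which many quantum algorithms depend [1], and it is a standard tool for calibrating qubits. Fixed schedules reach root-mean-square error $\delta$ in the Heisenberg-limited time $O(1/\delta)$, using $O(\log^2(1/\delta))$ measurements [2–4]. Device characterization often asks for more than a point estimate. One would like to use prior knowledge, learn noise parameters together with the phase, and report a distribution.

Bayesian inference offers all three [5], but in practice it rests on two approximations. First, experiments are chosen by a rule of thumb, commonly the particle guess heuristic (PGH), which sets the evolution time to the inverse of the current uncertainty [6,7]. Second, the posterior is replaced by something small enough to store. The evidence that the PGH converges exponentially comes from simulations and from calculations that treat the posterior as Gaussian [6–8]. The closest analytical result that we know of is due to Smith, Barnes and Arvidsson-Shukur [9]. They derive optimal scalings for a different adaptive Bayesian rule, assuming a uniform prior, known noise and asymptotically Gaussian peaks.

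Tipireddy and Wiebe [10] proposed storing the posterior on an adaptive grid, and showed numerically that this succeeds on bimodal problems where Liu–West resampling fails. They estimated the worst-case cost of their hybrid filter as $O(1/\delta^4)$ likelihood evaluations per update, and anticipated $\widetilde O(1/\delta^2)$ in typical use. Their argument for Heisenberg scaling takes the exponential decay of the variance from their simulations.

In this paper we give guarantees for both approximations. We prove that a randomized PGH contracts every prior of finite variance (Theorem 1), and that it attains the optimal number of experiments and the optimal evolution time even when $T_2$ is unknown (Theorem 2). We then prove that a grid with polylogarithmically many cells follows the exact posterior while retaining these scalings (Theorem 3). We are not aware of earlier proofs of these statements.

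#### 1. Bayesian phase estimation

An experiment consists of an evolution time $t\ge0$ and a control phase $\phi$. It returns a bit $d$ with likelihood

$$
P(d|\theta;t,\phi)=\frac{1+(-1)^d g(\theta)}{2},\qquad g(\theta)=v\,e^{-\Gamma t}\cos(\omega t-\phi). \tag{1}
$$

Here $v\in(0,1]$ is a known visibility, and the unknowns $\omega\in\mathbb R$ and $\Gamma\ge0$ are combined into $\theta=\Gamma+i\omega$. The likelihoods of [10] are the case $v=1$, $\phi=xt$, where $x$ is the inversion phase. As there, $t$ may be any nonnegative real number.

We write $N$ for the number of experiments and $T$ for their total evolution time. The *record* is the list of settings and outcomes. Probabilities include the draw of $\theta$ from the prior $\mu_0$. For the current distribution $\mu$ we set

$$
m=\mathbb E_\mu\theta=\bar\Gamma+i\bar\omega,\qquad \sigma^2=\mathbb E_\mu|\theta-m|^2,\qquad s=\sigma+\bar\Gamma .
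$$

The deterministic rule $t=\gamma/\sigma$, used with $\gamma=1.25$ in [7], does not converge for every prior. Take $\Gamma=0$ and put masses $p,1-2p,p$ at $\omega_0-\Delta,\omega_0,\omega_0+\Delta$, with $p=\gamma^2/8\pi^2$ and $\gamma\le2\pi$. Then $t=2\pi/\Delta$, so the three likelihoods agree for every $\phi$ and the distribution never changes.

We therefore draw $t$ from an exponential distribution. Randomized times have been studied numerically before [11]. We analyze three rules, and the last column lists the constant $c$ that we prove for each.

| Rule | Setting | Mean of $t$ | Phase $\phi$ | $c$ |
|---|---|---|---|---|
| A | $\Gamma$ known or unknown | $1/s$ | uniform on $\{0,\pi/2\}$ | $v^2/160$ |
| B | $\Gamma=0$, no phase control | $6/\sigma$ | $0$ | $v^2/30000$ |
| C | $\Gamma=0$, prior without atoms | $1/\lvert\omega'-\omega''\rvert$ | $\omega't$ | $v^2/576$ |

Rule B covers the bimodal problem of [10]. Only $|\omega|$ is identifiable there, so under this rule $m$, $\sigma$ and estimation errors refer to $|\omega|$. In rule C, $\omega'$ and $\omega''$ are independent draws from $\mu$. It is the original two-particle PGH [6], multiplied by an exponential random factor.

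## II. Approximate Bayesian inference

An exact Fourier representation of the posterior needs a number of coefficients proportional to $T$. Smaller representations include resampled particles [5,12], a single Gaussian [7], and a Fourier series that is eventually replaced by a Gaussian [13]. Gebhart, Smerzi and Pezzè [14] and de Neeve et al. [15] restrict the posterior to a shrinking region, while Tipireddy and Wiebe [10] split cells and merge those of low weight.

We borrow midpoint updates and cell splitting from [10], and the removal of improbable regions from [14,15]. What we add is a choice of mesh for which the error accumulated over the whole run can be bounded.

### A. Adaptive grid refinement

#### 1. The midpoint rule

We measure the effect of replacing a parameter by the midpoint of its cell through the squared Hellinger distance between outcome distributions, $H^2=1-\sum_d\sqrt{p(d)q(d)}$.

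Put $\vartheta=\arccos g$, so that $P(0|\theta)=\cos^2(\vartheta/2)$. For two parameter values,

$$
H^2=1-\cos\frac{\vartheta-\vartheta'}2\le\frac{(\vartheta-\vartheta')^2}{8}.
$$

Write $V=ve^{-\Gamma t}$ and $\psi=\omega t-\phi$. The quantity $1-V^2\cos^2\psi$ is at least $\sin^2\psi$ and at least $1-V^2$. Hence, wherever the derivatives exist,

$$
|\partial_\omega\vartheta|\le te^{-\Gamma t},\qquad
|\partial_\Gamma\vartheta|\le\frac{tV}{\sqrt{1-V^2}}\le\sqrt{\frac{t}{2\Gamma}} . \tag{2}
$$

Integrating along the two axes gives

$$
H^2\le\frac18\Big(t|\omega-\omega'|+\sqrt{2t}\,\big|\sqrt\Gamma-\sqrt{\Gamma'}\big|\Big)^2 . \tag{3}
$$

These errors add in quadrature. The following is a form of an inequality of Kabanov, Liptser and Shiryaev [16], which we prove for completeness.

**Lemma 1.** Let bits $d_1,\dots,d_N$ be drawn sequentially from distributions $q_j$, up to an almost surely finite stopping time $N$. Let $p_j$ be other distributions, with both $p_j$ and $q_j$ determined before $d_j$ is drawn. Put $H_j^2=H^2(p_j,q_j)$ and $Z=\prod_j\sqrt{p_j(d_j)/q_j(d_j)}$. Then

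$$
\mathbb E(1-Z^2)_+\le\Big(8\,\mathbb E\sum_jH_j^2\Big)^{1/2}.
$$

*Proof.* Given the past, the next factor $X$ of $Z$ satisfies $\mathbb EX=1-H_j^2$ and $\mathbb EX^2\le1$. Let $f(z)=(1-z)_+^2$. For $0\le z\le1$,

$$
\mathbb Ef(zX)\le\mathbb E(1-zX)^2\le f(z)+2H_j^2 .
$$

For $z>1$ we have $\mathbb Ef(zX)\le\mathbb E(1-X)^2\le2H_j^2$. Summing over the steps and using bounded convergence gives $\mathbb Ef(Z)\le2\mathbb E\sum_jH_j^2$. Finally, $(1-Z^2)_+\le2\sqrt{f(Z)}$. ∎

#### 2. Grid refinement

Choose units in which the prior is supported on $\omega\in[-1,1]$, $\Gamma\in[0,1]$. Fix a power of two $\varepsilon\le1/2$ and put $r_k=2^{-k}$.

The level-$k$ mesh is a product of two partitions. The $\omega$ axis is cut into dyadic intervals of length $\varepsilon r_k$. The $\Gamma$ axis is bisected until each interval $I$ satisfies

$$
|I|\le\varepsilon r_k,\qquad |I|^2\le\varepsilon^2r_k\,\mathrm{mid}(I). \tag{4}
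$$

The second condition compensates for the singularity of (2) at $\Gamma=0$. If $\Gamma$ is known, that axis is not meshed. Under rule B we mesh $|\omega|$, so a cell is a pair of mirror-image intervals.

Each half of $I$ has midpoint at least $\mathrm{mid}(I)/2$, so it satisfies (4) at level $k+1$. The meshes are therefore nested, and a cell has at most four subcells at the next level.

The second condition creates at most $8/\varepsilon$ intervals shorter than $\varepsilon r_k$. Indeed, the parent of such an interval $I$ violates that condition, so $4|I|^2>\varepsilon^2r_k\sup I/2$. Since $|I|\le\varepsilon r_k/2$, it follows that

$$
\sup I<2r_k,\qquad \sqrt{\sup I}-\sqrt{\inf I}\ge\frac{|I|}{2\sqrt{\sup I}}>\varepsilon\sqrt{r_k/32}.
$$

Summing the second inequality over these disjoint intervals gives the count.

#### 3. Grid pruning criterion

The filter stores active cells $C$ with midpoints $\tilde\theta_C$ and weights $w_C$. They define two distributions,

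$$
\mu=\sum_Cw_C\,\delta_{\tilde\theta_C},\qquad \nu=\sum_Cw_C\,\mu_0(\,\cdot\,|C).
$$

The first is used to choose experiments, and the second approximates the posterior. Cells are removed only when the mesh is about to be refined, and the total weight removed each time is limited by a parameter $\zeta$.

**Algorithm 1: Adaptive grid filter**

*Input:* prior $\mu_0$, parameters $K,\varepsilon,\zeta$, and rule A or B.

1. Activate the level-1 cells of positive prior mass, with $w_C=\mu_0(C)$.
2. For $k=1,\dots,K$:
   - While $\sigma(\mu)>r_k$, draw $(t,\phi)$ by applying the rule to $\mu$, observe $d$, multiply each $w_C$ by $P(d|\tilde\theta_C;t,\phi)$, and normalize.
   - If $k<K$, delete as many of the lightest cells as possible, subject to their total weight being at most $\zeta$, and normalize. Then replace each remaining cell $C$ by its level-$(k+1)$ subcells $C'$ of positive prior mass, with weights $w_C\,\mu_0(C')/\mu_0(C)$.
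3. Return $\nu$ and the mean $\hat\theta$ of $\mu$.

Each outcome is used once and need not be stored.

### B. Convergence of the particle guess heuristic

For Bayesian search with noisy threshold queries, geometric convergence is known [17]. A periodic likelihood adds the difficulty that distant hypotheses can predict the same data, as in the example of Section I. We show that a randomized experiment must nevertheless move either the mean or the second moment, and that either movement lowers the expected standard deviation.

Throughout, $\mathrm{Cov}(f,g)=\mathbb E_\mu[fg]-\mathbb E_\mu f\,\mathbb E_\mu g$, without complex conjugation, and $Y=\theta-m$.

**Lemma 2.** Let $0<\sigma<\infty$ and fix an experiment. Put

$$
a=\mathbb E_\mu[Yg],\qquad b=\mathrm{Cov}(|Y|^2,g),\qquad \kappa^2=\frac{|a|^2}{\sigma^2}+\frac{b^2}{4\sigma^4}.
$$

The posterior standard deviation $\sigma'$, averaged over the outcome, satisfies $\mathbb E\sigma'\le\sigma\sqrt{1-\kappa^2}$. Moreover, for every complex $\ell$,

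$$
\big|\mathrm{Cov}(|Y|^2+\ell Y^*,g)\big|\le\kappa\sigma\sqrt{4\sigma^2+|\ell|^2}. \tag{5}
$$

*Proof.* Let $\alpha=\mathbb E_\mu g$ and $\beta=\mathbb E_\mu[|Y|^2g]/\sigma^2$. Both lie in $[-1,1]$, and $b=\sigma^2(\beta-\alpha)$. The outcomes have probabilities $P_\pm=(1\pm\alpha)/2$. By Bayes' rule their posterior standard deviations obey

$$
(P_\pm\sigma_\pm)^2=\frac{\sigma^2}{4}\Big[(1\pm\alpha)(1\pm\beta)-\frac{|a|^2}{\sigma^2}\Big]
=\frac{\sigma^2}{4}\Big[\Big(1\pm\frac{\alpha+\beta}{2}\Big)^2-\kappa^2\Big].
$$

The function $x\mapsto\sqrt{x^2-\kappa^2}$ is concave on $[\kappa,\infty)$, so $P_+\sigma_++P_-\sigma_-\le\sigma\sqrt{1-\kappa^2}$. The covariance in (5) equals $b+\ell a^*$, and Cauchy–Schwarz gives the bound. ∎

**Theorem 1.** For every distribution $\mu$ with $0<\sigma<\infty$ in the setting of rule A, B or C, one experiment chosen by that rule gives

$$
\mathbb E\sigma'\le\sigma\Big(1-c\,\frac{\sigma^2}{s^2}\Big). \tag{6}
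$$

In particular, $\mathbb E\sigma'\le(1-c)\sigma$ when $\Gamma=0$.

*Proof.* By Lemma 2 it suffices to show that $\mathbb E\kappa^2\ge2c\sigma^2/s^2$, where the average is over the choice of experiment.

*Rule A.* Since $g=v\,\mathrm{Re}(e^{i\phi}e^{-\theta t})$, averaging over $\phi$ gives $\mathbb E_\phi[2e^{-i\phi}g]=ve^{-\theta t}$. With $L=s+\bar\Gamma$, averaging over $t$ then gives

$$
\mathbb E_{t,\phi}\big[2e^{i(\bar\omega t-\phi)}g\big]=vF,\qquad F=\frac{s}{L+Y}.
$$

Take $q=Y^*(L+Y)$. Then $qF=sY^*$ has mean zero, while $q$ has mean $\sigma^2$. This yields the identity

$$
\mathrm{Cov}(q,F)=-\sigma^2\,\mathbb E_\mu F. \tag{7}
$$

The mean of $F$ cannot be small. Using $s+\Gamma\ge s$ and then Jensen's inequality,

$$
\mathrm{Re}\,\mathbb E_\mu F\ge\mathbb E_\mu\frac{s}{s+\Gamma+(\omega-\bar\omega)^2/s}\ge\frac{s}{L+\sigma^2/s}\ge\frac12 .
$$

Also $4\sigma^2+L^2\le5s^2$. Combining (5) and (7),

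$$
\frac{v\sigma^2}{2}\le2\,\mathbb E\,|\mathrm{Cov}(q,g)|\le2\sqrt5\,\sigma s\,(\mathbb E\kappa^2)^{1/2}.
$$

Thus $\mathbb E\kappa^2\ge v^2\sigma^2/(80s^2)$.

For the other two rules we use $q_x=(\omega-x)^2$, where $x$ is drawn from $\mu$. Up to a constant, $q_x$ has the form in (5) with $|\ell|=2|x-\bar\omega|$. Cauchy–Schwarz gives

$$
\mathbb E\,|\mathrm{Cov}(q_x,g)|\le\sqrt8\,\sigma^2(\mathbb E\kappa^2)^{1/2}, \tag{8}
$$

whether or not the experiment depends on $x$.

*Rule B.* Here we may take $\omega\ge0$. Draw $x$ independently of $t$, and put $\lambda=\sigma/6$ and $\mathcal L(y)=\lambda^2/(\lambda^2+y^2)$. Then

$$
\mathbb E_t[2\cos(xt)\,g]=vF_x,\qquad F_x=\mathcal L(\omega-x)+\mathcal L(\omega+x).
$$

Since $|\omega+x|\ge|\omega-x|$, we have $q_xF_x\le2\lambda^2$. Also $\mathbb E_\mu q_x\ge\sigma^2$. Therefore

$$
-\mathbb E_x\mathrm{Cov}(q_x,F_x)\ge\sigma^2\,\mathbb E_{x,\omega}\mathcal L(\omega-x)-2\lambda^2 .
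$$

The quantity $\mathbb E_{x,\omega}\cos((\omega-x)t)=|\mathbb E_\mu e^{i\omega t}|^2$ is nonnegative and at least $1-\sigma^2t^2$. Using $e^{-\lambda t}\ge1-\lambda t$, we get

$$
\mathbb E_{x,\omega}\mathcal L(\omega-x)=\mathbb E_t|\mathbb E_\mu e^{i\omega t}|^2\ge\frac16\int_0^1\Big(1-\frac u6\Big)(1-u^2)\,du=\frac5{48}.
$$

Since $5/48-1/18>1/21$, inequality (8) gives $v/21\le2\sqrt8\,(\mathbb E\kappa^2)^{1/2}$. Thus $\mathbb E\kappa^2\ge v^2/14112$.

*Rule C.* Let $x=\omega'$, $R=|\omega-x|$ and $R'=|\omega''-x|$. Given $x$, the variables $R$ and $R'$ are independent, identically distributed and almost surely positive. We have $\mathbb E_tg=vF$ with $F=R'^2/(R^2+R'^2)$.

By symmetry $\mathbb E[F|x]=1/2$, and pointwise $R^2F\le RR'/2$. Hence

$$
\mathbb E\,\mathrm{Cov}(q_x,F)\le\tfrac12\mathbb E[RR']-\tfrac12\mathbb E[R^2].
$$

Consider three points on a line with consecutive gaps $h_1,h_2$. Averaged over the assignments of the labels $x,\omega,\omega''$, the product $RR'$ equals $(h_1^2+h_2^2+3h_1h_2)/3$, and $R^2$ equals $2(h_1^2+h_2^2+h_1h_2)/3$. The first is at most $5/6$ of the second.

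Since $\mathbb ER^2=2\sigma^2$, the average covariance is at most $-\sigma^2/6$. Now (8) gives $\mathbb E\kappa^2\ge v^2/288$. ∎

To count resources, apply exact Bayesian updates and let a subscript $n$ denote the value after $n$ experiments. Fix $r>0$ and let $\tau$ be the first $n$ with $\sigma_n\le r$.

For $p\in\{1,2,3\}$, define $G_p(\sigma)=\int_0^\sigma\max(u,r)^{-p}\,du$. This function is nonnegative, increasing and concave. By (6), each step $n<\tau$ lowers its conditional expectation by at least $c\sigma_n^{3-p}/s_n^2$. Summing these decrements gives, for $\sigma_0>r$,

$$
\mathbb E\sum_{n<\tau}\frac{\sigma_n^2}{s_n^2}\le\frac{1+\ln(\sigma_0/r)}{c},\qquad
\mathbb E\sum_{n<\tau}\frac{\sigma_n}{s_n^2}\le\frac{2}{cr},\qquad
\mathbb E\sum_{n<\tau}\frac1{s_n^2}\le\frac{3}{2cr^2}. \tag{9}
$$

**Theorem 2.** Let the prior have standard deviation $\delta<\sigma_0<\infty$, and put $\Lambda=1+\ln(\sigma_0/\delta)$. Run exact Bayesian inference with rule A, B or C until $\sigma\le\delta$. The posterior mean then has root-mean-square error at most $\delta$, and

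$$
\mathbb E\,\frac{N}{\Lambda+\Gamma^2/\delta^2}\le\frac{11}{c}.
$$

Under rules A and B we also have

$$
\mathbb E\,\frac{T}{1/\delta+\Gamma/\delta^2}\le\frac{33}{c}.
$$

In both denominators, $\Gamma$ is the true dephasing rate.

*Proof.* Put $B_n=\sigma_n+|\Gamma-\bar\Gamma_n|$. Then $s_n\le B_n+\Gamma$. Given the first $n$ experiments, $B_n$ has mean at most $2\sigma_n$ and second moment at most $4\sigma_n^2$. Writing $N=\sum_{n<N}s_n^2/s_n^2$, we obtain

$$
\frac{N}{\Lambda+\Gamma^2/\delta^2}\le\frac2\Lambda\sum_{n<N}\frac{B_n^2}{s_n^2}+2\delta^2\sum_{n<N}\frac1{s_n^2}. \tag{10}
$$

By (9) with $r=\delta$, the expectation is at most $(8+3)/c$. In particular $N$ is almost surely finite, and the mean-square error is $\mathbb E\sigma_N^2\le\delta^2$.

Under rules A and B the next evolution time is $u_n/s_n$, where $u_n$ is independent of $\theta$ and of the past and has mean at most $6$. In the same way,

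$$
\frac{T}{1/\delta+\Gamma/\delta^2}\le\delta\sum_{n<N}\frac{u_nB_n}{s_n^2}+\delta^2\sum_{n<N}\frac{u_n}{s_n^2}. \tag{11}
$$

By (9), the expectation is at most $6(4+3/2)/c$. ∎

### C. Computational complexity

We now return to Algorithm 1. We assume exact arithmetic and access to the prior masses of cells. For a uniform prior these masses are proportional to cell sizes. Each update costs one likelihood evaluation per active cell.

Let $D=1$ if $\Gamma$ is known and $D=2$ otherwise. A run that never stops, or in which all weights vanish, counts as a failure with total variation error one.

**Theorem 3.** Let $\mu_0$ be any prior on $\omega\in[-1,1]$, $\Gamma\in[0,1]$, and let $\delta,\eta\in(0,1)$. Run Algorithm 1 with rule A, or with rule B if $\Gamma=0$. Take $K=\lceil\log_2(2/\delta)\rceil$ and $\zeta=\eta/(4K)$, and let $\varepsilon$ be the largest power of two not exceeding $(\eta/44)\sqrt{c/K}$. Then:

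(i) For every record, the number of active cells is $O\big((Kv^{-1}\eta^{-3/2})^D\big)$.

(ii) The output is close to the exact posterior: $\mathbb E\,\mathrm{TV}\big(\nu,\mu_0(\cdot\,|\,\text{record})\big)\le\eta$.

(iii) For every $\rho>0$, with probability at least $1-\eta-3/\rho$,

$$
|\hat\theta-\theta|\le\sqrt\rho\,\delta,\qquad
N\le\frac{118\rho}{c}\Big(K+\frac{\Gamma^2}{\delta^2}\Big),\qquad
T\le\frac{480\rho}{c}\Big(\frac1\delta+\frac{\Gamma}{\delta^2}\Big).
$$

*Proof.* **Number of cells.** At the end of stage $k$ we have $\sigma\le r_k$. By Chebyshev's inequality, midpoints farther than $r_k/\sqrt\zeta$ from the mean carry total weight at most $\zeta$. Deleting the lightest cells leaves no more cells than deleting these would.

By the interval count in Section II A, at most $O((\varepsilon\sqrt\zeta)^{-D})$ cells therefore remain. Refinement multiplies this by at most four, and the initial mesh has $O(\varepsilon^{-D})$ cells. This proves (i).

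**A process for which the filter is exact.** Let $\mathbb P$ be the law of the real run. Define an auxiliary law $\mathbb Q$ by drawing a hidden value $\theta$ from $\mu_0$ and running the algorithm with two changes:

- Outcomes are generated by the midpoint $\tilde\theta=\tilde\Gamma+i\tilde\omega$ of the active cell that contains the hidden value.
- If that cell is deleted, the hidden value is redrawn from the pruned and normalized $\nu$.

Under $\mathbb Q$, the conditional law of the hidden value given the record is always $\nu$. This follows by induction. The weight update is Bayes' rule for a likelihood that is constant on cells, the redraw produces the pruned distribution, and refinement leaves $\nu$ unchanged. If $\mathcal E$ is the event that no redraw occurs, then

$$
\mathbb Q(\mathcal E^c)\le K\zeta=\eta/4 .
$$

Within a stage, $\mu$ is the exact posterior of $\tilde\theta$. Theorem 1 holds for atomic distributions under rules A and B, so (9) applies to stage $k$ with $r=r_k$.

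Every stage begins with $\sigma\le4r_k$. For $k=1$ this follows from the size of the domain. For later stages, pruning gives $\sigma\le r_{k-1}/\sqrt{1-\zeta}$, and refinement moves each midpoint by at most $\varepsilon r_{k-1}$. These two terms sum to less than $2r_{k-1}$.

Adding (9) over the stages, and using $\delta/4<r_K\le\delta/2$, gives

$$
\mathbb E_{\mathbb Q}\sum_n\frac{\sigma_n^2}{s_n^2}\le\frac{3K}{c},\qquad
\mathbb E_{\mathbb Q}\sum_n\frac{\sigma_n}{s_n^2}\le\frac{16}{c\delta},\qquad
\mathbb E_{\mathbb Q}\sum_n\frac1{s_n^2}\le\frac{32}{c\delta^2}. \tag{12}
$$

Since $s_n$ is bounded, the run terminates $\mathbb Q$-almost surely.

**Accumulated midpoint error.** Consider an experiment in stage $k$, so that $r_k<\sigma$. Compare the outcome distributions at the hidden value and at its midpoint. From (3), (4) and $|\sqrt\Gamma-\sqrt{\tilde\Gamma}|\le|\Gamma-\tilde\Gamma|/\sqrt{\tilde\Gamma}$,

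$$
H^2\le\varepsilon^2\Big[\frac{t^2r_k^2}{16}+\frac{t\,r_k}{8}\min\Big(1,\frac{r_k}{\tilde\Gamma}\Big)\Big].
$$

The second term is absent if $\Gamma$ is known. Otherwise, note that

$$
s\min(1,r_k/\tilde\Gamma)\le\sigma+|\tilde\Gamma-\bar\Gamma|+r_k ,
$$

and the right-hand side has conditional mean at most $3\sigma$.

Under rule A we have $\mathbb Et=1/s$ and $\mathbb Et^2=2/s^2$, so the conditional mean of $H^2$ is at most $\varepsilon^2\sigma^2/(2s^2)$. Under rule B we have $\mathbb Et^2=72/\sigma^2$ and $s=\sigma$, so it is at most $9\varepsilon^2/2$. In both cases (12) and the choice of $\varepsilon$ give

$$
8\,\mathbb E_{\mathbb Q}\sum_nH_n^2\le\frac{120K\varepsilon^2}{c}\le\Big(\frac\eta4\Big)^2. \tag{13}
$$

**Comparison with the real run.** Apply Lemma 1 under $\mathbb Q$, with $q_j$ the outcome distribution at the midpoint and $p_j$ that at the hidden value. The two processes choose experiments by the same rule. On $\mathcal E$, the real density of the pair $(\theta,\text{record})$ is therefore $Z^2$ times its auxiliary density.

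For any event $A$ concerning this pair, Lemma 1 and (13) imply

$$
\mathbb P(A)\ge\mathbb E_{\mathbb Q}[Z^2\mathbf 1_{A\cap\mathcal E}]\ge\mathbb Q(A\cap\mathcal E)-\frac\eta4\ge\mathbb Q(A)-\frac\eta2. \tag{14}
$$

Here $\theta$ denotes the final hidden value under $\mathbb Q$. Thus $\mathrm{TV}(\mathbb P,\mathbb Q)\le\eta/2$.

Let $\mathbb P'$ be the law obtained by drawing a record from $\mathbb P$ and then drawing $\theta$ from $\nu$, with a dummy value on failed runs. The laws $\mathbb P'$ and $\mathbb Q$ differ only in the distribution of the record, so $\mathrm{TV}(\mathbb P',\mathbb Q)\le\eta/2$. The expectation in (ii) equals $\mathrm{TV}(\mathbb P,\mathbb P')$, which is therefore at most $\eta$.

**Resources.** Under $\mathbb Q$, the root-mean-square error of $\hat\theta$ is at most $r_K+\varepsilon r_K\le\delta$.

Define $B_n$ as in Theorem 2, using the current hidden value of $\Gamma$. Since $|\Gamma-\tilde\Gamma|\le\sigma_n$, the conditional mean of $B_n$ is at most $3\sigma_n$ and its second moment is at most $9\sigma_n^2$. On $\mathcal E$ the hidden value never changes, so (10), with $K$ in place of $\Lambda$, and (11) hold there. By (12), their right-hand sides have expectations at most $118/c$ and $480/c$.

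Markov's inequality shows that each bound in (iii) fails on $\mathcal E$ with $\mathbb Q$-probability at most $1/\rho$. Inequality (14) transfers this conclusion to $\mathbb P$. ∎

## III. Analytical results

In this section we specialize the theorems to the estimation problems simulated in [10]. We hold $v$, $\eta$ and the confidence level fixed.

### A. Quantum phase estimation without dephasing noise

Theorem 1 gives

$$
\mathbb E|\omega-\bar\omega_n|\le\mathbb E\sigma_n\le(1-c)^n\sigma_0
$$

for exact inference under each of the three rules. By Theorem 2, rules A and B reach root-mean-square error $\delta$ with $O(\log(1/\delta))$ experiments and time $O(1/\delta)$, both in expectation. This saves a factor of $\log(1/\delta)$ in measurements over the fixed schedules [2–4].

Rule C has the same scaling in the number of experiments. Its expected time is infinite already for a uniform prior, because $\mathbb E|\omega'-\omega''|^{-1}$ diverges.

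Algorithm 1 retains the scalings of rules A and B at the chosen confidence. It stores $O(\log(1/\delta))$ cells and makes $O(\log^2(1/\delta))$ likelihood evaluations over the entire run.

When $\omega\in[-1,1]$ and there is no phase control, part (ii) of Theorem 3 applies to the posterior of the signed frequency. Both mirror-image peaks are reproduced, with their relative weights.

### B. Quantum phase and dephasing parameter estimation

With dephasing, (6) describes exponential convergence while $\sigma\gg\bar\Gamma$, followed by a slower regime once $\sigma\ll\bar\Gamma$. Rule A makes this transition without any tuning. The resulting costs are

$$
N=O\big(\log(1/\delta)+\Gamma^2/\delta^2\big),\qquad T=O\big(1/\delta+\Gamma/\delta^2\big).
$$

They depend on the true $\Gamma$, even if the prior allows much larger rates. The Appendix shows that for a uniform prior on $\omega$ they cannot be improved, even when $\Gamma$ is known.

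For known $\Gamma$, an update costs $O(\log(1/\delta))$ likelihood evaluations. For unknown $\Gamma$, both parameters are learned to precision $O(\delta)$, and an update costs $O(\log^2(1/\delta))$. The entire run then costs $\widetilde O(1+\Gamma^2/\delta^2)$, which is within the $\widetilde O(1/\delta^2)$ that [10] anticipated for one update.

The two analyses measure accuracy differently. The estimate in [10] concerns the posterior mean for given evolution times. Ours concerns the whole posterior in total variation, averaged over the prior, for times chosen by rule A or B.

## IV. Conclusions

We have shown that the randomized particle guess heuristic converges for every prior of finite variance, and that it reaches the optimal resource scalings with an unknown dephasing rate. Because this holds for discrete distributions as well, it applies directly to the state of a grid filter. The result is a streaming algorithm with polylogarithmically many cells and a proved error relative to exact Bayesian inference.

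Several questions remain. The number of cells grows polynomially in $1/\eta$. The filter may also delete the true cell with small probability, so we obtain a confidence bound for it, whereas exact inference has a mean-square bound. Our results with dephasing use two measurement quadratures, and the case without phase control is open. The constants have not been optimized and we report no simulations. Finally, the grid is still exponential in the number of parameters, so extending the filter to general Hamiltonian learning will require additional structure.

## Appendix: Lower bounds

The following scalings are familiar from frequency estimation [8,18]. We derive them for the adaptive model used here.

Let $\Gamma$ be known, let $\omega$ be uniform on $[0,1]$, and let $\delta\le1/8$. Suppose a protocol built from experiments (1) always uses at most $N$ experiments and time $T$, and achieves $|\hat\omega-\omega|\le\delta$ with probability at least $0.9$.

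For each value of its internal randomness, the protocol has at most $2^N$ possible outputs. Hence $2^N\cdot2\delta\ge0.9$.

Next, let $e(\omega)$ be the failure probability at $\omega$. Averaging over $[0,1-3\delta]$ gives a value $\omega$ with

$$
e(\omega)+e(\omega+3\delta)\le\frac{0.2}{1-3\delta}<\frac12 .
$$

The success intervals at these two frequencies are disjoint, so the corresponding records have total variation distance at least $1/2$. By (2) and Lemma 1, this distance is at most

$$
3\delta\Big(\mathbb E\sum_jt_j^2e^{-2\Gamma t_j}\Big)^{1/2}.
$$

The sum is at most $T^2$. If $\Gamma>0$, then $te^{-\Gamma t}\le1/\Gamma$ shows that it is also at most $N/\Gamma^2$ and at most $T/\Gamma$. Therefore

$$
N\ge\max\Big\{\log_2\frac{0.45}{\delta},\frac{\Gamma^2}{36\delta^2}\Big\},\qquad
T\ge\max\Big\{\frac1{6\delta},\frac{\Gamma}{36\delta^2}\Big\}.
$$
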